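\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Lower bounds for general polytopes via vertex figures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among the $d$-dimensional polytopes with $d+k$ vertices, $1\le k\le d$, the $(d-k)$-fold pyramid over a simplicial prism is the only one with the least number of edges. We give a short proof of this theorem of Pineda-Villavicencio, Ugon and Yost, by comparing the missing edges of a polytope with those of a vertex figure. Only the basic properties of faces are needed. The same method yields Xue's extension to faces of every dimension, including uniqueness of the minimiser.
\end{abstract}
\maketitle

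\section{Introduction}

How few faces can a $d$-polytope with $v$ vertices have? For $d<v\le 2d$, Gr\"unbaum \cite[Sec.~10.2]{G} conjectured that the least possible number of $m$-dimensional faces is
$$\phi_m(v,d)=\binom{d+1}{m+1}+\binom{d}{m+1}-\binom{2d+1-v}{m+1},$$
and he verified this for $v\le d+4$. Our main concern is with edges, for which the formula can be written as
$$\phi_1(d+k,d)=\binom{d+k}{2}-k(k-1).$$
This case was settled by Pineda-Villavicencio, Ugon and Yost.

\begin{theorem}[{\cite[Theorem 7]{PUY}}]\label{main}
If $1\le k\le d$, then every $d$-polytope with $d+k$ vertices has at least $\phi_1(d+k,d)$ edges. Up to combinatorial equivalence, the bound is attained by exactly one polytope, the $(d-k)$-fold pyramid over the $k$-dimensional simplicial prism.
\end{theorem}

In \S2 we give a new proof of Theorem~\ref{main}. In \S3, which is not needed for that theorem, we adapt the argument to all $m$. This recovers the result of \cite{PUY} for $m\ge0.62d$, and the complete solution of Gr\"unbaum's conjecture by Xue \cite{X}. We do not treat the results of \cite{PUY} on $2d+1$ vertices or on gaps.

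Both earlier proofs apply induction to a facet and count what lies outside it. The one in \cite{PUY} divides into cases according to the size of the facet. It depends on Barnette's Lower Bound Theorem \cite{Ba2}, and on a characterisation of prisms from the theory of Minkowski decomposability. Xue's proof (see also \cite[Sec.~8.2]{Pin} and \cite{X2}) is the simplest that we know of. She obtains the inequality quickly, from a facet which omits at least two vertices, but uniqueness takes much longer. After showing that a minimiser has $d+2$ facets, she passes to the dual polytope. There she uses the classification of simplicial polytopes with two more vertices than their dimension, the formula for their face numbers, and Barnette's bound \cite{Ba1} for the number of facets.

We apply induction to a vertex figure instead. Any vertex will do, and the inequality comes from a single count of the pairs of nonadjacent vertices. When this count is exact, it exhibits a simple vertex, a clique and some quadrilaterals, from which the facets can be written down. None of the theorems used in the earlier proofs is required.

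Vertex figures are of course a familiar tool for lower bounds; see \cite{Ba2}, or \cite{PWY,PWY2} in the present setting. Counting the facets around simple vertices, as we do at the start of Lemma~\ref{recognise}, is also how Xue arrives at $d+2$ facets, and Lemma~\ref{avoid} in \S3 is hers. We have not seen Lemma~\ref{count} or Proposition~\ref{faces} elsewhere.

\section{Polytopes with at most $2d$ vertices}

A \emph{missing edge} of a polytope $P$ is a pair of distinct nonadjacent vertices, and each is then a \emph{non-neighbour} of the other. Let $\mu(P)$ be the number of missing edges. We regard $P$ as a face of itself, and write $u\vee w$ for the smallest face containing $u$ and $w$. We use three standard facts about a $d$-polytope $P$; see \cite[Chap.~2]{Z}.
\begin{enumerate}
\item The vertex figure $P/u$ is a $(d-1)$-polytope whose $(m-1)$-faces correspond to the $m$-faces of $P$ through $u$. In particular $u$ has at least $d$ neighbours.
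\item If $u$ is \emph{simple}, that is, has exactly $d$ neighbours, then the faces through $u$ correspond to the sets of edges at $u$. So each facet through $u$ omits exactly one neighbour of $u$, and each neighbour is omitted by exactly one such facet.
\item A face which contains two nonadjacent vertices of a 2-face $Q$ contains $Q$, because it meets $Q$ in a face of $Q$.
\end{enumerate}

As in \cite{PUY}, the $(d-k)$-fold pyramid over the prism based on a $(k-1)$-simplex is called a \emph{triplex} and denoted by $M_{k,d-k}$. We do not distinguish between combinatorially equivalent polytopes. Label the two ends of the prism $a_1,\dots,a_k$ and $b_1,\dots,b_k$, and the apices $c_1,\dots,c_{d-k}$. The missing edges are the $k(k-1)$ pairs $a_ib_l$ with $i\ne l$. For $k=1$ we have a simplex. For $k\ge2$, the sets of vertices omitted by the facets are
\begin{equation}\label{list}
\{a_1,\dots,a_k\},\qquad \{b_1,\dots,b_k\},\qquad \{a_i,b_i\}\ \ (1\le i\le k),\qquad \{c_i\}\ \ (1\le i\le d-k).
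\end{equation}

In the next two lemmas, $P$ is a $d$-polytope with $d+k$ vertices, $d\ge2$, $u$ is a vertex of $P$, and $W$ is the set of non-neighbours of $u$. By (1), every vertex has at most $k-1$ non-neighbours, with equality precisely when it is simple.

\begin{lemma}\label{count}
We have $\mu(P)\le\mu(P/u)+k|W|$. Equality implies the following condition.
\begin{itemize}
\item[$(*)$] The vertices in $W$ are simple and pairwise adjacent, and each $w\in W$ is opposite $u$ in a quadrilateral 2-face $Q_w$.
\end{itemize}
\end{lemma}

\begin{proof}
At most $(k-1)|W|$ missing edges meet $W$. If there are this many, then the vertices in $W$ are simple and pairwise adjacent.

Every other missing edge joins two neighbours $x,y$ of $u$. At most $\mu(P/u)$ of these pairs are also missing edges of $P/u$. For each remaining pair, the edges $ux$ and $uy$ lie in a 2-face. This is not a triangle, so it contains some $w\in W$. By (3) it equals $u\vee w$, so $w$ determines the pair $\{x,y\}$. Hence there are at most $|W|$ remaining pairs. If there are this many, then every $w\in W$ lies in such a 2-face and is its only vertex in $W$, which makes it a quadrilateral.
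\end{proof}

\begin{lemma}\label{recognise}
If $u$ is simple, $k\ge2$ and $(*)$ holds, then $k\le d$ and $P$ is $M_{k,d-k}$.
\end{lemma}

\begin{proof}
Let $w\in W$. A facet through $w$ contains $u$ if and only if it contains both neighbours of $w$ in $Q_w$. So by (2), exactly two facets through $w$ omit $u$. They contain all the other neighbours of $w$, and hence all of $W$. They are therefore the same two facets $A,B$ for every $w\in W$, and we may label the vertices of $Q_w$ as $u,x_w,w,y_w$, with $x_w\in A\setminus B$ and $y_w\in B\setminus A$. No third facet omits $u$: it would omit $W$ too, so its vertices would be all $d$ neighbours of $u$, whereas a face containing $x_w$ and $y_w$ contains $u$.

For each neighbour $z$ of $u$, let $F_z$ be the facet through $u$ which omits $z$. It omits $w$ precisely when $z$ is $x_w$ or $y_w$. For distinct $w,w'\in W$, the pairs $(x_w,y_w)$ and $(x_{w'},y_{w'})$ are distinct, by (3). They agree in one coordinate, since otherwise $F_{x_{w'}}$ and $F_{y_{w'}}$ would be two facets through $w$ omitting its neighbour $w'$. Points of a grid which pairwise share a row or a column all lie in one row or one column. So, after interchanging $A$ and $B$ if necessary, the $x_w$ all equal one vertex $x$, and the $k-1$ vertices $y_w$ are distinct.

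This leaves $d-k\ge0$ further neighbours $z$ of $u$. For each of them, $F_z$ omits only $z$, so every other facet contains $z$. The facets $A$, $F_x$, $B$, $F_{y_w}$ and $F_z$ thus omit, respectively,
$$\{u\}\cup\{y_w:w\in W\},\qquad \{x\}\cup W,\qquad \{u,x\},\qquad \{y_w,w\},\qquad \{z\}.$$
This is the list \eqref{list}, with $(u,x)$ and the $(y_w,w)$ as the pairs $(a_i,b_i)$.
\end{proof}

The next result is Theorem~\ref{main}, stated for missing edges and without the restriction $k\le d$.

\begin{theorem}\label{edges}
If $P$ is a $d$-polytope with $d+k$ vertices, then $\mu(P)\le k(k-1)$. Equality holds if and only if $k\le d$ and $P$ is $M_{k,d-k}$.
\end{theorem}

\begin{proof}
We use induction on $d$, the case $d=1$ being trivial. Let $u$ be any vertex, and let $j\le k-1$ be the number of its non-neighbours. Then $P/u$ has $(d-1)+(k-j)$ vertices, so Lemma~\ref{count} gives
\begin{equation}\label{key}
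\mu(P)\le(k-j)(k-j-1)+kj=k(k-1)-j(k-1-j)\le k(k-1).
\end{equation}

We have seen that triplices attain the bound. Conversely, suppose that $\mu(P)=k(k-1)$. If $k=1$, then $P$ is a simplex. Otherwise we may choose $u$ with $j>0$. Then \eqref{key} forces both $j=k-1$ and equality in Lemma~\ref{count}. So $u$ is simple, $(*)$ holds, and Lemma~\ref{recognise} applies.
\end{proof}

Note that \eqref{key} gives a little more than Theorem~\ref{main}: a single vertex of degree $d+t$ forces at least $\phi_1(d+k,d)+t(k-1-t)$ edges.

\section{Faces of higher dimension}

Let $f_m(P)$ be the number of $m$-faces of $P$. With the convention that $\binom ab=0$ unless $0\le b\le a$, put
$$\psi_m(d,k)=\binom{d+1}{m+1}+\sum_{i=1}^{k-1}\binom{d-i}{m}.$$
Pascal's identity shows that $\psi_m(d,k)=\phi_m(d+k,d)$ for $k\le d$, and that
\begin{equation}\label{pascal}
\psi_{m-1}(d-1,k)+\psi_m(d-1,k)=\psi_m(d,k)\qquad(m\ge1).
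\end{equation}
The prism $M_{k,0}$ has $2k$ vertices, and $2\binom{k}{m+1}+\binom km$ faces of dimension $m\ge1$. These numbers are $\psi_m(k,k)$. Since \eqref{pascal} is also the recursion for the face numbers of a pyramid, $f_m(M_{k,d-k})=\psi_m(d,k)$.

Every polytope has at least as many faces of each dimension as a simplex of the same dimension. So, by (1), a vertex of an $r$-polytope lies in at least $\binom rm$ faces of dimension $m$. The following refinement is the idea behind \cite[Proposition 3.1]{X}.

\begin{lemma}\label{avoid}
Given a vertex $w$ of an $r$-polytope and at most $s$ other vertices, at least $\binom{r-s}{m}$ of the $m$-faces contain $w$ and omit all those other vertices.
\end{lemma}

\begin{proof}
Start with the whole polytope. While the current face contains an unwanted vertex, pass to one of its facets which contains $w$ and omits that vertex. We end at a face through $w$ of dimension at least $r-s$, and count its $m$-faces through $w$.
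\end{proof}

The next result takes the place of Lemma~\ref{count}. Its first two terms count the $m$-faces of a pyramid over $P/u$.

\begin{proposition}\label{faces}
Let $u$ be a vertex of a $d$-polytope $P$ with $j$ non-neighbours, and let $1\le m\le d-1$. Then
$$f_m(P)\ge f_{m-1}(P/u)+f_m(P/u)+\sum_{i=1}^{j}\binom{d-i}{m}.$$
\end{proposition}

\begin{proof}
Order the set $W$ of non-neighbours as $w_1,\dots,w_j$, and for each $i$ choose a facet $A_i$ which contains $w_i$ and omits $u$. Say that an $m$-face is \emph{marked by $w_i$} if it lies in $A_i$ and its first vertex in $W$ is $w_i$. Marked faces omit $u$, and by Lemma~\ref{avoid} at least $\binom{d-i}{m}$ faces are marked by $w_i$. There are also $f_{m-1}(P/u)$ faces of dimension $m$ through $u$.

We claim that each of the $f_m(P/u)$ faces $R$ of dimension $m+1$ through $u$ has an unmarked facet $R'$ omitting $u$. As $R=u\vee R'$, these facets are distinct, so the claim finishes the proof. If $R$ is disjoint from $W$, any facet omitting $u$ will do. Otherwise let $w_i$ be its first vertex in $W$. Since $R\not\subseteq A_i$, some edge of $R$ at $w_i$ is not in $A_i$. This edge omits $u$, because $w_i\in W$, so it lies in a facet $R'$ of $R$ omitting $u$. The first vertex of $R'$ in $W$ is $w_i$, and $R'\not\subseteq A_i$, so $R'$ is unmarked.
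\end{proof}

For $k\le d$, the following is Xue's theorem \cite{X}.

\begin{theorem}\label{all}
If $P$ is a $d$-polytope with $d+k$ vertices, then $f_m(P)\ge\psi_m(d,k)$ for $0\le m\le d$. When $1\le m\le d-2$, equality holds if and only if $k\le d$ and $P$ is $M_{k,d-k}$.
\end{theorem}

\begin{proof}
We use induction on $d$. The cases $m=0$ and $m=d$ are immediate, so let $1\le m\le d-1$. For any vertex $u$, with $j$ non-neighbours say, Proposition~\ref{faces} and \eqref{pascal} give
$$f_m(P)\ge\psi_m(d,k-j)+\sum_{i=1}^{j}\binom{d-i}{m}\ge\psi_m(d,k-j)+\sum_{i=k-j}^{k-1}\binom{d-i}{m}=\psi_m(d,k).$$
The second inequality is strict if $0<j<k-1$.

Now suppose that $f_m(P)=\psi_m(d,k)$, where $m\le d-2$. We may assume that $k\ge2$. Every vertex with a non-neighbour is simple, by the last remark. We check that such a vertex exists. For $m=1$, this is because $\psi_1(d,k)<\binom{d+k}{2}$. For $m\ge2$, if $u$ has no non-neighbour then $f_{m-1}(P/u)=\psi_{m-1}(d-1,k)$. By induction $P/u$ is a triplex, and it has a quadrilateral 2-face. So $P$ has a 3-face with five or more vertices, whose graph is planar and hence not complete. (This last observation also appears in \cite[\S3]{PWY}.)

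Fix a vertex $u$ whose set $W$ of non-neighbours is not empty. Then $u$ and all the vertices in $W$ are simple, and by Lemma~\ref{recognise} we need only verify the rest of $(*)$. The count in Proposition~\ref{faces} must be exact, however the order of $W$ and the facets $A_i$ are chosen.

Suppose that $\dim(u\vee w_1)\ge3$. The one edge at $w_1$ which is not in $A_1$ lies in $u\vee w_1$. Since $1\le m\le d-2$, some $m$-face $G$ contains this edge and omits two other edges of $u\vee w_1$ at $w_1$. Then $G$ omits $u$ and is unmarked, and it is not of the form $R'$ because $\dim(u\vee G)\ge m+2$. So $G$ was not counted, a contradiction. Hence $u\vee w$ is a polygon for every $w\in W$.

Next suppose that $|W|\ge2$, and that $w_1$ is not a neighbour of $w_2$ in $A_2$. Then either $w_1\notin A_2$, or $w_1\vee w_2$ is a face of $A_2$ with at least two edges at $w_2$. In both cases the number of faces marked by $w_2$ is at least
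$$\binom{d-1}{m}-\binom{d-3}{m-2}=\binom{d-2}{m}+\binom{d-3}{m-1}>\binom{d-2}{m},$$
again a contradiction. So the vertices in $W$ are pairwise adjacent, and any facet which meets $W$ and omits $u$ contains $W$.

Finally, if the polygon $u\vee w$ had five or more vertices, one of them would be a neighbour $w'\in W$ of $w$. The facet through $w$ omitting $w'$ would then omit $u$ without containing $W$. Thus $u\vee w$ is a quadrilateral, and $(*)$ holds.
\end{proof}

\end{document}
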